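\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\zL}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\den}{den}

\title{The error term in averages of the Zagier $L$-series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Spectral theory and the Weyl bound evaluate the sum of the Zagier $L$-series $\zL_{n^2-4}(1/2+it)$ over $n\le X$ with an error $O(X^{7/9+\e})$. We lower the exponent to $233/300$ by improving on the spectral bound in intervals shorter than $X^{1/2-\e}$. We also show that the optimal exponent $1/2$ holds in mean square.
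\end{abstract}
\maketitle

\section{Introduction}
Let $\Gamma=\mathrm{PSL}_2(\Z)$, and let $\Psi_\Gamma(x)$ count the closed geodesics on $\Gamma\backslash\mathbb H$ of norm at most $x$, each weighted by the length of the underlying primitive geodesic. Building on \cite{Iw} and \cite{LS}, Soundararajan and Young \cite{SY} proved the prime geodesic theorem
\[
\Psi_\Gamma(x)=x+O(x^{\delta+\e})
\]
with $\delta=25/36$. Their starting point is Kuznetsov's identity
\[
\Psi_\Gamma(x)=2\sum_{2<n\le x^{1/2}+x^{-1/2}}\sqrt{n^2-4}\,\zL_{n^2-4}(1),
\]
which involves the Zagier $L$-series \cite{Za}
\[
\zL_D(s)=\frac{\zeta(2s)}{\zeta(s)}\sum_{c=1}^\infty\frac{\rho_c(D)}{c^s},\qquad
\rho_c(D)=\#\{y\bmod 2c:\ y^2\equiv D\ (4c)\}.
\]

Our subject is the corresponding average on the critical line. For $s=1/2+it$ put
\[
m_t(x)=\frac{\zeta(2s)}{\zeta(1+s)}+\frac{2^s\sin(\pi s/2)\Gamma(it)\zeta(2it)}{\pi^{it}\zeta(2-s)}(x^2-4)^{-it},
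\]
extended to $t=0$ by continuity, and
\[
E_t(X)=\sum_{2<n\le X}\zL_{n^2-4}(1/2+it)-\int_2^Xm_t(x)\,dx.
\]
(In the arXiv version of \cite{BFR} the factor $\zeta(2it)$ is misprinted as $\zeta(it)$.) Call $\theta\in[0,1/4]$ admissible if for some $A$ and all $D>0$
\begin{equation}\label{subconvex}
\zL_D(1/2+it)\ll D^{\theta+\e}(1+|t|)^A.
\end{equation}
By the Weyl bound of Conrey and Iwaniec \cite{CI} one may take $\theta=1/6$. Balkanova and Frolenkov \cite{BF} for $t=0$, and Balkanova, Frolenkov and Risager \cite[Theorem 1.1]{BFR} in general, obtained
\begin{equation}\label{alpha}
E_t(X)\ll X^{\alpha+\e}\qquad\text{uniformly for }|t|\le X^\e
\end{equation}
with $\alpha=2(1+\theta)/3$, hence with $\alpha=7/9$. It is also shown in \cite{BFR} that \eqref{alpha} implies $\delta=1/2+\alpha/4$, and that \eqref{alpha} fails for $\alpha<1/2$. We prove the following improvement.

\begin{thm}\label{main}
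The estimate \eqref{alpha} holds with
\[
\alpha=\frac{233}{300}=\frac79-\frac1{900}.
\]
More generally, let $\theta>1/8$ be admissible, let $j\ge3$ be an integer with $4(2j-1)\theta>j+1$, and put $J=2^{j-1}$. Then \eqref{alpha} holds with
\[
\alpha=\frac{2(1+\theta)-\lambda}{3},\qquad
\lambda=\min\left(\frac{4(2j-1)\theta-j-1}{3J+j-2},\ \frac{1+4\theta}{3(j-1)J+2}\right)>0.
\]
\end{thm}

The first assertion is the case $\theta=1/6$, $j=6$. The exponent $7/9$ comes from balancing two bounds for a smooth sum over an interval of length $T$ near $X$: the spectral bound $XT^{-1/2}$ and the termwise bound $TX^{1/3}$. We save a power in the former whenever $T\le X^{1/2-\e}$.

\begin{thm}\label{short}
Let $j\ge3$ and $J=2^{j-1}$. Let $T,L\ge1$, put $Q=TL$, and assume that
\begin{equation}\label{conditions}
Q^{2j-1}L^{J-j}\le X^{j-1},\qquad QL^{(j-1)J}\le X.
\end{equation}
Let $w$ be a smooth function with $w^{(i)}\ll_iT^{-i}$, supported in an interval of length $O(T)$ on which $x\asymp X$. Then, for $|t|\le X^\e$,
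\[
\sum_{n>2}w(n)\zL_{n^2-4}(1/2+it)\ll\frac{X^{1+\e}}{(TL)^{1/2}}.
\]
\end{thm}

One would like to have \eqref{alpha} with $\alpha=1/2$. We do not prove this. Theorem \ref{short} gives nothing for $T>X^{1/2}$, so it cannot lead below $\alpha=3/4$. We can, however, show that $1/2$ is the true exponent on average.

\begin{thm}\label{meansquare}
Uniformly for $|t|\le Y^\e$ we have
\[
\frac1Y\int_Y^{2Y}|E_t(X)|^2\,dX\ll Y^{1+\e}.
\]
In particular, $|E_t(X)|\le X^\alpha$ for all $X\in[Y,2Y]$ outside a set of measure $O(Y^{2-2\alpha+\e})$.
\end{thm}

This is sharp for $t=0$, because a smooth average of $E_0$ is $\Omega(X^{1/2})$ by \cite[Section 4]{BFR}.

We comment on recent work. Theorem \ref{main} gives $\delta=833/1200=0.69416\ldots$, but Acosta Reche \cite{AR} has reached $\delta\approx0.69359$, and $\delta=29/42$ given the zero-free half-plane $\Re s>7/8$ of \cite{OAI}. Those gains are made to the right of the critical line and do not affect \eqref{alpha}; by convexity the half-plane yields only $\theta=3/16$. A proof of the Riemann hypothesis for Dirichlet $L$-functions has very recently been announced by Alp\"oge (as reported in \cite{LV}; see also \cite{ERH}). We have not checked these claims and do not use them. They would give $\theta=0$ and $\alpha=2/3$, which is stronger than Theorems \ref{main} and \ref{short} but does not contain Theorem \ref{meansquare}.

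\begin{rem}
Section \ref{sec:asymptotics} deduces Theorem \ref{main} from Theorem \ref{short} and the spectral expansion of \cite{BF}. In Section \ref{sec:sieve} we sharpen the double large sieve of Bombieri and Iwaniec \cite{BI} for points on two curved lattices. We phrase this as an uncertainty principle, in the manner of \cite{BD}, and apply van der Corput differencing to a high power of the resulting operator. The repeated alternation of a periodicity with a Fourier duality is akin to the method of Kaczorowski and Perelli \cite{KP}. In Section \ref{sec:short} we reduce Theorem \ref{short} to this inequality by the delta method of Duke, Friedlander and Iwaniec \cite{DFI}. Section \ref{sec:mean} proves Theorem \ref{meansquare} by an argument familiar from the hyperbolic circle problem \cite{Ch}.

We write $e(x)=e^{2\pi ix}$. The value of $\e$ may change from one occurrence to the next, and the $\e$ in $|t|\le X^\e$ is small in terms of the one in the conclusion. Negligible means $O_A(X^{-A})$ for all $A$.
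\end{rem}

\section{Asymptotics for the sharp average of $\zL_{n^2-4}(1/2+it)$}\label{sec:asymptotics}
Here we prove Theorem \ref{main}, assuming Theorem \ref{short}. Let $X$ be large, let $s=1/2+it$ with $|t|\le X^\e$, and write
\[
x=2\cosh\frac\xi2,\qquad X=2\cosh\frac{\xi_0}2,\qquad X'=2\cosh\frac{\xi_0-1}2.
\]
Fix a smooth $\phi\ge0$ of integral $1$ supported in $[-1,1]$. For $1\le R\ll X$ put
\begin{gather*}
\psi_R(u)=\int_{-1}^0R\phi(R(u-v))\,dv,\qquad\omega_R(x)=\psi_R(\xi-\xi_0),\\
\cE(\xi_0,R)=\sum_{n>2}\omega_R(n)\zL_{n^2-4}(s)-\int_2^\infty\omega_R(x)m_t(x)\,dx.
\end{gather*}
From \eqref{subconvex} and $m_t(x)\ll X^\e$ for $x\asymp X$ we get
\begin{equation}\label{unsmooth}
E_t(X)-E_t(X')=\cE(\xi_0,R)+O(X^{1+2\theta+\e}R^{-1}).
\end{equation}

\begin{lem}\label{spectral}
There are a complex measure $\nu$ and functions $f_R$ on $\R$, independent of $\xi_0$, such that
\begin{gather*}
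\cE(\xi_0,R)=e^{(1-s)\xi_0/2}\int_\R e^{-ir\xi_0}f_R(r)\,d\nu(r)+O(1),\\
f_R(r)\ll\frac{X^\e}{(1+|r|)(1+|r|/R)^2},\qquad
\sum_{|k|\le K}|\nu|([k,k+1])^2\ll X^\e K^{2+\e}\quad(K\ge1).
\end{gather*}
In particular $\cE(\xi_0,R)\ll X^{1/2+\e}R^{1/2}$.
\end{lem}
\begin{proof}
By \cite[Theorems 6.2, 6.3 and Lemma 5.2]{BF} we have $\cE(\xi_0,R)=\int h_1\,d\nu_0+Z_H$. Here $Z_H$ is the contribution of the holomorphic cusp forms. The measure $\nu_0$ is the sum of the masses $\pi^{1/2-s}\alpha_uL(\sym^2u,s)$ at $\pm r_u$, where $u$ runs over the Hecke--Maass cusp forms with spectral parameters $r_u$ and harmonic weights $\alpha_u$, and of the density
\[
2\pi^{-1/2-s}\zeta(s)\zeta(s+2ir)\zeta(s-2ir)|\zeta(1+2ir)|^{-2}.
\]
After the duplication formula, the test function is
\begin{gather*}
h_1(r)=\gamma(r)\int\frac{\omega_R(x)}{x^{s+2ir}}F\Big(\frac s2+ir,\frac{s+1}2+ir,1+2ir;\frac4{x^2}\Big)dx,\\
\gamma(r)=\frac{\sqrt\pi\,\sin\pi(\frac{s-1}2+ir)\,\Gamma(s+2ir)}{2^s\sin(\pi ir)\,\Gamma(1+2ir)}\ll\frac{(1+|r|)^{1/2}}{|r|}.
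\end{gather*}
Let $\nu=\gamma\nu_0$. We have $\alpha_u\ll r_u^\e$ by \cite{HL}, and
\[
\sum_{r_u\le K}|L(\sym^2u,s)|^2\ll(1+|t|)^AK^{2+\e}
\]
by \cite[Theorem 3.2]{LS}. Since $[k,k+1]$ contains $O(k)$ of the $r_u$, the bound for $\nu$ follows from Cauchy's inequality and the standard bounds for $\zeta$.

The quadratic transformation \cite[15.3.19]{AS} turns the integrand of $h_1$ into
\[
\omega_R(x)e^{-(s/2+ir)\xi}F(s+2ir,s,1+2ir;e^{-\xi}).
\]
The $l$th coefficient of this series is at most $(2+|t|)^{2l}$, and $dx=\frac12e^{\xi/2}(1-e^{-\xi})d\xi$. The leading term therefore gives the asserted integral with
\[
f_R(r)=\frac12\int\psi_R(u)e^{((1-s)/2-ir)u}\,du,
\]
which we bound by integrating by parts up to three times. The other terms satisfy the same bound multiplied by $X^{-2+\e}$, and contribute $O(1)$. Applied to \cite[Lemma 5.1]{BF}, the same transformation bounds the test function in weight $2k\ge12$ by $X^{1/2}(O(1+|t|)/X)^{2k-1}$. Hence $Z_H\ll1$.
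\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=X^\lambda$, $Q=X^{2(1-2\theta+\lambda)/3}$ and $T=Q/L$. The definition of $\lambda$ says that \eqref{conditions} holds, and $XQ^{-1/2}=TX^{2\theta}=X^\alpha$. The conditions \eqref{conditions} remain true if $L$ is decreased with $Q$ fixed.

For $T'=2^{-i}Q$ with $2\le2^i\le L$, the function $\omega_{X/T'}-\omega_{X/(2T')}$ is a sum of two weights to which Theorem \ref{short} applies, with $(T',2^i)$ in place of $(T,L)$. Summing over $i$ and using Lemma \ref{spectral}, we find for some $R\asymp X/T$ that
\[
\cE(\xi_0,R)=\cE(\xi_0,X/Q)+O(X^{1+\e}Q^{-1/2})\ll X^{1+\e}Q^{-1/2}.
\]
By \eqref{unsmooth}, $E_t(X)-E_t(X')\ll X^{\alpha+\e}$. We iterate this until the argument of $E_t$ drops below $X^{1/3}$. There \eqref{subconvex} gives $E_t\ll X^{1/2+\e}$.
\end{proof}

\section{A large sieve inequality for curved lattices}\label{sec:sieve}
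Fix $j\ge3$ and put $b=j-1$, $J=2^b$. For $x,y\in\R^2$ and $|\eta|\le1$ let
\[
A(x)=(A_1(x),A_2(x))=\Big(\frac1{x_1},\frac{x_2}{x_1}\Big),\qquad B(y)=\frac{y_2}{y_1}+\eta y_1.
\]

\begin{prop}\label{sieve}
Let $R\ge1$, $K>0$ and $0<Q_1,Q_2\le Q$. Let $\cX,\cY$ be subsets of a fixed compact subset of $(\R\setminus\{0\})\times\R$, each with mutual distances $\gg1/R$. Assume that $Q_1A_1(x)$, $Q_2A_2(x)$ and $KB(y)$ are integers for all $x\in\cX$, $y\in\cY$. Then
\[
\sum_{y\in\cY}\Big|\sum_{x\in\cX}a_xe(Rx\cdot y)\Big|^2\ll R^{2+\e}Z(K,Q,R)\sum_{x\in\cX}|a_x|^2
\]
for all complex $a_x$, where
\[
Z(K,Q,R)=\frac KR+\Big(\frac{Q^j}{R^{j-1}}\Big)^{\frac1{J-1}}+R^{-\frac1{(j-1)J+1}}.
\]
\end{prop}

The classical large sieve gives this with $1$ in place of $Z$.

\subsection{Van der Corput differencing in many variables}
Let $\cT\colon(\R^2)^m\to\R^2$ be a symmetric $m$-linear map with components $f,g$. We write $|\cT|$ for its Euclidean norm and $\Delta(\cT)=|f\wedge g|$. Put
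\[
N_H(\cT)=\begin{cases}(1+H|\cT|)^2&\text{if }m=0,\\1+H|\cT|+H^2\Delta(\cT)^{1/2}&\text{if }m\ge1.\end{cases}
\]

\begin{lem}\label{block}
Let $H\ge2$. Let $\cT_0$ and $\cT'$ be such maps of orders $m$ and $m+1$, with $|\cT'|\ll1$, and put $\cT_h=\cT_0+\cT'(h/H,\cdot)$. Then
\[
\frac1{H^2}\sum_{h\in\Z^2,\ |h|_\infty\le H}N_H(\cT_h)^{-1}\ll(\log H)^2N_{\sqrt H}(\cT')^{-2}.
\]
\end{lem}
\begin{proof}
Let $\Delta'=\Delta(\cT')$. As $N_{\sqrt H}(\cT')^2\ll1+H|\cT'|+H^2\Delta'$, it suffices to bound the left side by $(\log H)^2$ times each of $1/(H|\cT'|)$ and $1/(H^2\Delta')$.

Let $s_1\ge s_2$ be the singular values of $h\mapsto\cT'(h,\cdot)$, with corresponding orthonormal coordinates $\lambda_1,\lambda_2$ on $\R^2$. Then $s_1\asymp|\cT'|$. By symmetry both components of $\cT'$ lie within $O(s_2)$ of multiples of $\lambda_1^{m+1}$, so $\Delta'\ll s_1s_2$. For some $h_0\in\R^2$ we have
\[
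H|\cT_h|\gg s_1|\lambda_1(h-h_0)|+s_2|\lambda_2(h-h_0)|.
\]
Comparison with an integral gives the first bound for all $m$, and the second for $m=0$.

Now let $m\ge1$ and $\Delta'>0$, and write $\cT'=(f,g)$. The quadratic map $W(h)=f(h,\cdot)\wedge g(h,\cdot)$ does not vanish identically. Indeed, otherwise the span of $f$ and $g$ would contain the $(m+1)$th power of every linear form, and three such powers are linearly independent. Since $W$ depends linearly on $f\wedge g$, compactness gives $|W(d)|\gg\Delta'$ for some $d\in\{(1,0),(0,1),(1,1)\}$.

Cover the range of summation by $O(H)$ lines $h+\Z d$. On each of them there are $l_1,l_2\in\mathbb C$ with
\[
\Delta(\cT_{h+ld})\gg\Delta'H^{-2}|l-l_1||l-l_2|.
\]
The points with $|l-l_1|,|l-l_2|\ge1$ thus contribute $O(\Delta'^{-1/2}\log H)$ to the whole sum. There remain $O(1)$ points on each line. The lines are $\gg1$ apart and $N_H(\cT_h)\gg1+s_2|h-h_0|$, so these points contribute $O(s_2^{-1}\log H)$. Both quantities are $O(\Delta'^{-1}\log H)$.
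\end{proof}

The point of the next lemma is that the saving is exponential in $n$, while the power of $R$ that is lost does not depend on $n$.

\begin{lem}\label{vdc}
Fix $n\ge2$, and let $u=(u_1,\dots,u_n)\in(\R^2)^n$ range over a fixed cube. Let $w(u)\in\mathbb C$, $\Phi(u)\in\R$, $z(u)\in\R^2$ and $G_i(z;u_1,\dots,u_i)\in\R^2$ be smooth with all derivatives $O(1)$, and let $w$ be supported in a fixed smaller concentric cube. Assume that for $1\le i<n$ and certain $|\sigma_i|\le1$
\begin{equation}\label{triangular}
\nabla_{u_{i+1}}\Phi(u)=G_i(z(u);u_1,\dots,u_i),\qquad\Delta(D^b_{u_i}G_i)\gg\sigma_i^2,
\end{equation}
where the last derivative is taken with $z$ fixed and evaluated at $(z(u);u_1,\dots,u_i)$. If $L\ge1$, $V^j=RL^{J-1}$ and $L^J\le V$, then
\[
V^{-2n}\sum_{\mu\in\Z^{2n}}w(\mu/V)e(R\Phi(\mu/V))\ll R^{J+1}\prod_{i<n}(1+L|\sigma_i|)^{-1}.
\]
\end{lem}
\begin{proof}
The hypotheses give $V\le R$. Let $H_0=\lfloor c_1L^{1/2}\rfloor$ with a small constant $c_1$. We may assume $H_0\ge2$, as the claim is trivial for bounded $L$. Put $H_l=H_0^{2^l}$ and $H=H_b$. Then
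\[
H^2\le V,\qquad\Lambda:=RV^{-j}H_1\cdots H_b\asymp c_1^{2J-2}.
\]
Split the sum smoothly into boxes of side $O(H)$. It suffices to bound $S_0=H^{-2n}\sum_\mu g_0(\mu)$, where $g_0$ is the summand localized to one box, with centre $Vu^*$. Define $g_l(\mu)=g_{l-1}(\mu+h^l)\overline{g_{l-1}(\mu)}$ and $S_l=H^{-2n}\sum_\mu g_l(\mu)$. Van der Corput's inequality reads
\begin{equation}\label{Aprocess}
|S_{l-1}|^2\ll H_l^{-2n}\sum_{h^l\in\Z^{2n},\ |h^l|_\infty\le H_l}|S_l|\qquad(1\le l\le b).
\end{equation}

Let $\xi^l=h^l/H_l$ and $P=D_{\xi^1}\cdots D_{\xi^b}\nabla\Phi(u^*)$. The phase of $g_b$ has gradient $\Lambda P+O(H/V)$, and its derivatives of order $k\ge2$ are $O(V^{1-k})$. Since $H^2\le V$, the function $g_b(\mu)e(-\Lambda P\cdot\mu)$ has bounded derivatives in $\mu/H$. For small $c_1$ we have $|\Lambda P|\le1/2$, and Poisson summation gives
\begin{equation}\label{last}
S_b\ll(1+H|P|)^{-2n}.
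\end{equation}

We now freeze the dependence on $z$. Given bounded vectors $\zeta_E\in\R^2$ for $\emptyset\ne E\subset\{1,\dots,b\}$, define for $0\le l\le b$ the symmetric $(b-l)$-linear map
\[
\cT_i^{(l)}=\partial_{\tau_1}\cdots\partial_{\tau_l}(D_{u_i}^{b-l}G_i)\Big(z(u^*)+\sum_E\zeta_E\prod_{k\in E}\tau_k;\ u^*+\sum_k\tau_k\xi^k\Big)\Big|_{\tau=0}.
\]
For fixed $\zeta$ it is bounded and depends only on the first $i$ blocks of $\xi^1,\dots,\xi^l$. Moreover
\begin{equation}\label{affine}
\cT_i^{(l)}=\cT_i^{(l-1)}(\xi_i^l,\cdot)+(\text{terms independent of }\xi^l_i).
\end{equation}
If $\zeta_E=(\prod_{k\in E}D_{\xi^k})z(u^*)$, then by \eqref{triangular} the vector $\cT_i^{(b)}$ is the $(i+1)$th block of $P$. Rounding these $\zeta_E$ to $H^{-1}\Z^2$ changes it by $O(1/H)$. Hence \eqref{last} implies the case $l=b$ of
\begin{equation}\label{induction}
S_l\ll(\log R)^{2n}\sum_\zeta\prod_{i<n}N_{H_l}(\cT_i^{(l)})^{-1},
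\end{equation}
where $\zeta$ runs over a set of $O(H^{2J})=O(R^J)$ points that is independent of $h^1,\dots,h^b$.

Suppose that \eqref{induction} holds for some $l\ge1$, and insert it in \eqref{Aprocess}. For each $\zeta$ sum over the blocks of $h^l$ in decreasing order. When we reach $h_i^l$ with $i<n$, only the $i$th factor depends on it. By \eqref{affine} and Lemma \ref{block}, the mean of this factor is $\ll(\log R)^2N_{H_{l-1}}(\cT_i^{(l-1)})^{-2}$, which does not involve $h^l$. Taking square roots, we obtain \eqref{induction} for $l-1$.

Thus \eqref{induction} holds for $l=0$. Finally $N_{H_0}(\cT_i^{(0)})\gg1+L|\sigma_i|$ by \eqref{triangular}.
\end{proof}

\subsection{Reduction to a high power of an operator}
\begin{proof}[Proof of Proposition \ref{sieve}]
Let $\cF f(y)=R\int_{\R^2}f(x)e(Rx\cdot y)\,dx$, a unitary operator. Let $\cX^*$ and $\cY^*$ be the unions of the disjoint discs of radius $c_2/R$ about the points of $\cX$ and $\cY$, where $c_2$ is small. Suppose that $M_1,M_2\ge0$ are bounded functions with $M_1\gg1$ on $\cX^*$ and $M_2\gg1$ on $\cY^*$, and consider the positive operator
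\[
\cM=M_1^{1/2}\cF^*M_2\cF M_1^{1/2}.
\]
Put $S(y)=\sum_xa_xe(Rx\cdot y)$. If $f$ equals $a_x$ on the disc about $x$ and vanishes off $\cX^*$, then $|\cF f|\asymp R^{-1}|S|$ on $\cY^*$. So $\int_{\cY^*}|S|^2\ll\|\cM\|\sum|a_x|^2$. The same holds for $R^{-|\beta|}\partial^\beta S$ with $|\beta|\le2$, and Sobolev's inequality on each disc yields
\begin{equation}\label{discrete}
\sum_{y\in\cY}|S(y)|^2\ll R^2\|\cM\|\sum_x|a_x|^2.
\end{equation}

Let $L=1/Z(K,Q,R)$. If $L<1$ we take $M_1=M_2=1$ and are done. Otherwise define $V$ by $V^j=RL^{J-1}$. Then
\[
K\le R/L,\qquad Q\le R/V,\qquad L^J\le V.
\]
Replace $Q_1,Q_2$ by integer multiples in $[R/V,2R/V]$, and $K$ by one in $[R/L,2R/L]$. After multiplying $A_1,A_2,B$ by constants in $[1,2]$, we may then assume that $(R/V)A(\cX)\subset\Z^2$ and $(R/L)B(\cY)\subset\Z$.

Fix a large integer $n$ and a small $c_0=c_0(n)>0$. Let $\varphi$ be a non-zero smooth function supported in $[-c_0,c_0]$ with $\varphi,\hat\varphi\ge0$. For $u\in\R^2$ let $\varphi(u)$ be the product of the values at the two coordinates. Let $\chi\ge0$ be a smooth cutoff in $(\R\setminus\{0\})\times\R$ that equals $1$ near the given compact set. We choose
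\begin{align*}
M_1(x)&=\frac{\chi(x)}{V^2}\sum_{u\in V^{-1}\Z^2}\varphi(u)e(Ru\cdot A(x)),\\
M_2(y)&=\frac{\chi(y)}{L}\sum_{\sigma\in L^{-1}\Z}\varphi(\sigma)e(R\sigma B(y)).
\end{align*}
These are bounded, and non-negative by Poisson summation. On $\cX^*$ and $\cY^*$ respectively all the phases are within $O(c_0)$ of integers, so $M_1,M_2\gg1$ there.

We have $\|\cM\|^{n+2}=\|\cM^{n+2}\|\ll\|M_2\cF M_1(\cF^*M_2\cF M_1)^n\|$. The kernel of the last operator has bounded support, so it suffices to bound it pointwise. In the rest of the proof $x_i,y_i,u_i$ denote vectors in $\R^2$. The kernel at $(y_n,x_0)$ is the sum over $u_0,\dots,u_n$ and $\sigma_0,\dots,\sigma_n$, with the weight $\prod_iV^{-2}L^{-1}\varphi(u_i)\varphi(\sigma_i)$, of
\begin{gather}\label{kernel}
R^{2n+1}\int_{\R^{4n}}e(R\Theta)\prod_{i=0}^n\chi(x_i)\chi(y_i)\,dy_0\,dx_1\cdots dy_{n-1}\,dx_n,\\
\Theta=\sum_{i=0}^n\big(x_i\cdot y_i+u_i\cdot A(x_i)+\sigma_iB(y_i)\big)-\sum_{i=1}^nx_i\cdot y_{i-1}.\notag
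\end{gather}
Modify $A$ and $B$ outside a neighbourhood of the support of $\chi$ so that they are smooth and compactly supported. Then $\Theta$ is an $O(c_0)$ perturbation of a non-degenerate quadratic polynomial. It has a unique critical point, which depends smoothly on $u=(u_1,\dots,u_n)$, is within $O_n(c_0)$ of $x_i=x_0$, $y_i=y_n$, and satisfies
\begin{equation}\label{recursion}
x_{i+1}=x_i+\sigma_i\nabla B(y_i),\qquad y_{i+1}=y_i-DA(x_{i+1})^{\mathsf T}u_{i+1}\qquad(0\le i<n).
\end{equation}
By stationary phase with parameters \cite[Corollary 1.1.8]{So}, the expression \eqref{kernel} equals $Rw_0(u)e(R\Phi(u))$, where $\Phi$ is the critical value and $w_0$ has bounded derivatives.

We check \eqref{triangular}. Since $\Phi$ is a critical value, $\nabla_{u_{i+1}}\Phi=A(x_{i+1})$. By \eqref{recursion} this is a function $G_i$ of $z=y_0$ and $u_1,\dots,u_i$, namely
\[
G_i=A\big(x_i+\sigma_i\nabla B(y_{i-1}-DA(x_i)^{\mathsf T}u_i)\big),
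\]
where $x_i$ and $y_{i-1}$ depend only on $z,u_1,\dots,u_{i-1}$. Thus $D^b_{u_i}G_i$ is, up to $O(\sigma_i^2)$, equal to $\sigma_iD^b\nabla B(y_i)$ composed with the matrices $DA(x_{i+1})$ and $-DA(x_i)^{\mathsf T}$, which have bounded inverses. As binary forms in $(h_1,h_2)$, the derivative $D^b\partial_2B$ is a multiple of $h_1^b$, while $D^b\partial_1B$ contains $h_1^{b-1}h_2$. Both coefficients are of size $\asymp1$. Hence $\Delta(D^b_{u_i}G_i)\gg\sigma_i^2$ if $c_0$ is small.

Applying Lemma \ref{vdc} and summing over $u_0$ and the $\sigma_i$, we get
\[
\|\cM\|^{n+2}\ll_nR^{J+2}\Big(\frac{\log2L}L\Big)^{n-1}.
\]
Since $L\le R$, taking $n$ large gives $\|\cM\|\ll R^\e/L$. The proposition follows from \eqref{discrete}.
\end{proof}

\section{Cancellation in short intervals}\label{sec:short}
We now prove Theorem \ref{short}. Note that \eqref{conditions} implies $Q\le X^{1/2}$ and $L\le X^{1/9}$.

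For $\tau\in\Q$ with denominator $\den\tau=c$ put
\[
\cG(\tau,n)=\frac1c\sum_{y\bmod c}e(\tau y(y-n)),\qquad\text{so that}\quad|\cG(\tau,n)|\le(2/c)^{1/2}.
\]
Since $\rho_c(n^2-4r)$ counts the roots of $y^2-ny+r$ modulo $c$, we have
\begin{equation}\label{kappa}
\zL_D(s)=\zeta(2s)\sum_{c=1}^\infty\frac{\kappa_c(D)}{c^s},\qquad
\kappa_c(n^2-4r)=\sum_{\substack{\tau\in\Q/\Z\\\den\tau=c}}\cG(\tau,n)e(r\tau).
\end{equation}
For non-square $D>0$ the function $(D/\pi)^{s/2}\Gamma(s/2)\zL_D(s)$ is entire and invariant under $s\mapsto1-s$ by \cite[Proposition 3]{Za}. We apply the approximate functional equation \cite[Section 5.2]{IK}, split the sum over $c$ dyadically, and separate variables by Mellin inversion. It then suffices to prove
\begin{equation}\label{goal}
F:=\sum_nw(n)\sum_c\frac{\kappa_c(n^2-4)}{\sqrt c}W\Big(\frac cC\Big)\ll X^{1+\e}Q^{-1/2},
\end{equation}
where $1/2\le C\le X^{1+\e}$, the function $W$ is supported in $[1,2]$, $W^{(i)}\ll X^{i\e}$ and $w^{(i)}\ll(X^\e/T)^i$.

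\subsection{A bilinear expression for the sum}
\begin{lem}\label{theta}
Let $a\bar a\equiv1\ (q)$ and $\tau=a/q+z\in\Q$ with $z\ne0$. Put $\tau'=-\bar a/q-1/(q^2z)$. Then $\den\tau'=q|z|\den\tau$, and
\[
\sum_nw(n)\cG(\tau,n)=e\Big(\frac{\sgn z}8\Big)\sqrt{\frac{|z|}2}\sum_{k\in\Z}\cG(\tau',k)\int w(x)e\Big(-\frac z4\Big(x-\frac k{qz}\Big)^2\Big)dx.
\]
\end{lem}
\begin{proof}
The map $\tau\mapsto\tau'$ is given by a matrix in $\mathrm{SL}_2(\Z)$ with lower row $(q,-a)$. This proves the first claim. The left side of the formula is the limit as $Y\to\infty$ of
\[
\frac1Y\sum_{y_1,y_2\in\Z}w(y_1-y_2)e^{-\pi(y_1+y_2)^2/(2Y)^2}e(\tau y_1y_2).
\]
Apply Poisson summation modulo $q$ in both variables. The complete sum at the frequency $(k_1,k_2)$ is $qe(-\bar ak_1k_2/q)$. Completing the square in the integral, we obtain
\[
\frac1{qY}\sum_{k_1,k_2}e(\tau'k_1k_2)\iint w(x)e^{-\pi v^2/Y^2}e\Big(z(v-v_0)^2-\frac z4\Big(x-\frac{k}{qz}\Big)^2\Big)dv\,dx,
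\]
where $k=k_2-k_1$ and $v_0=(k_2-k/2)/(qz)$. The integral over $v$ equals
\[
(Y^{-2}-2iz)^{-1/2}\exp\Big(\frac{-\pi v_0^2}{Y^2+i/(2z)}\Big).
\]
For fixed $k$, the function $e(\tau'k_2(k_2-k))$ is periodic in $k_2$ with mean $\cG(\tau',k)$. Its sum against the last exponential, divided by $Y$, tends boundedly to $q|z|\cG(\tau',k)$. The integral over $x$ decays rapidly in $k$, so the lemma follows.
\end{proof}

We use the delta method in the form of a partition of unity. Fix even smooth functions $U_0,U_1\ge0$ supported in $[-3,3]$ with $U_0(0)=1$, $U_1(0)=0$ and $U_1=1$ on $[1,2]$. Let
\[
\psi(x,y)=c_Q\big(U_1(x)\hat U_0(y)-U_0(x)\hat U_1(y)\big),\qquad c_Q=Q\Big/\sum_{q\ge1}U_1(q/Q)\asymp1.
\]
By Poisson summation in $a$,
\[
\sum_{q\ge1}\sum_{a\in\Z}\psi\Big(\frac qQ,Q(q\tau-a)\Big)
=\frac{c_Q}Q\sum_{q\ge1}\sum_{l\in\Z}\Big(U_1\Big(\frac qQ\Big)U_0\Big(\frac lQ\Big)-U_0\Big(\frac qQ\Big)U_1\Big(\frac lQ\Big)\Big)e(lq\tau).
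\]
The terms with $l\ne0$ cancel on exchanging $q$ and $|l|$, so this equals $1$. Extracting $g=(a,q)$, we get
\begin{equation}\label{partition}
1=\sum_{q\le3Q}\ \sum_{\substack{a\in\Z\\(a,q)=1}}p_q\Big(\tau-\frac aq\Big),\qquad p_q(z)=\sum_{g\ge1}\psi\Big(\frac{gq}Q,gQqz\Big).
\end{equation}
Since $\psi$ is a Schwartz function and $\min(Q/q,1/(Qq|z|))\le(q^2|z|)^{-1/2}$, we have
\begin{equation}\label{pbound}
(q\partial_q)^i(z\partial_z)^lp_q(z)\ll_{i,l,A}(q^2|z|)^{-1/2}(1+Qq|z|)^{-A}.
\end{equation}

\begin{lem}\label{identity}
With $S(1,r;q)$ the Kloosterman sum, we have up to a negligible error
\[
F=\sum_{q\le3Q}\ \sum_{c\le X^\e C/Q}\ \sum_{k,r\in\Z}\frac{S(1,r;q)}{q^{3/2}}\frac{\kappa_c(k^2-4r)}{\sqrt{2c}}\,I,
\]
where
\[
I=\iint w(x)p_q(z)W\Big(\frac c{Cq|z|}\Big)e\Big(\frac{\sgn z}8+z-\frac{zx^2}4+\frac{kx}{2q}-\frac{k^2-4r}{4q^2z}\Big)\frac{dz}{|z|}\,dx,
\]
provided that $C>3Q$. For $C\le3Q$ the bound \eqref{goal} holds.
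\end{lem}
\begin{proof}
Poisson summation gives $\sum_nw(n)\kappa_c(n^2-4)=c^{-1}\sum_h\hat w(h/c)S(1,h^2;c)$. Weil's bound and $|S(1,0;c)|\le1$ then show that $F\ll X^\e(T+C)$. This proves the last claim.

Let $C>3Q$. Write $F$ as a sum over $\tau\in\Q/\Z$ by \eqref{kappa}, insert \eqref{partition}, and unfold, so that $a$ runs modulo $q$ and $\tau=a/q+z$ runs over $\Q$. Here $z\ne0$, because $\den\tau\ge C>q$. Apply Lemma \ref{theta} and take $\tau'$ as the new variable. If $c=\den\tau'$, then $\den\tau=c/(q|z|)$. By \eqref{pbound} the terms with $c>X^\e C/Q$ are negligible.

For the other terms, apply Poisson summation to each class $\tau'+\Z$:
\[
\sum_{l\in\Z}f\Big(-\frac{\bar a}q-\tau'-l\Big)=\sum_{r\in\Z}e\Big(\frac{r\bar a}q+r\tau'\Big)\int f\Big(\frac1{q^2z}\Big)e\Big(\frac r{q^2z}\Big)\frac{dz}{q^2z^2}.
\]
As $e(\tau)=e(a/q)e(z)$, the sum over $a$ is $S(1,r;q)$. By \eqref{kappa} the sum over $\tau'\bmod1$ is $\kappa_c(k^2-4r)$.
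\end{proof}

\subsection{Application of the large sieve}
\begin{proof}[Proof of Theorem \ref{short}]
We may assume $C>3Q$. In Lemma \ref{identity} it suffices to treat $z>0$, since $(z,k)\mapsto(-z,-k)$ conjugates the exponential. Let $F_1$ be the contribution of dyadic ranges $q\asymp Q_1$ and $c\asymp C_1$. Put $K=XC_1/C$ and $m=k^2-4r$. Then
\[
Q_1\ll Q,\qquad X^{-\e}C_1\ll K\ll X^{1+\e}/Q,\qquad z\asymp K/(Q_1X).
\]

We regard $e(z)$ as part of the weight. The phase $-zx^2/4-m/(4q^2z)$ has the large parameter $zX^2\gg X^{1/2-\e}$. Integration by parts in $z$, and in $x$ for large $|k|$, shows that only $m\asymp K^2$ contributes. In that range the stationary point is $z=\sqrt m/(qx)$. By \eqref{pbound} and stationary phase with parameters \cite{KPY}, up to a negligible error
\[
I=\frac1K\int w(x)\,\Omega\Big(\frac q{Q_1},\frac c{C_1},\frac m{K^2},\frac xX\Big)e\Big(\frac{xv}q\Big)dx,\qquad v=\frac{k-\sqrt m}2,
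\]
where each derivative of $\Omega$ is $O(X^\e)$. Integrating by parts in $x$, we may restrict to
\[
\mathcal D=\{(k,r):\ m\asymp K^2,\ |v|\le X^\e Q_1/T\}.
\]
We now fix $x$ and separate the remaining variables in $\Omega$ by Fourier inversion. For some $x\asymp X$ this gives
\[
F_1\ll\frac{X^\e T}{Q_1K}\sum_{(k,r)\in\mathcal D}|\beta(m)|\,\Big|\sum_{q\asymp Q_1}\alpha_q(r)e\Big(\frac{xv}q\Big)\Big|+1,
\qquad\beta(m)=\sum_{c\asymp C_1}\epsilon_c\frac{\kappa_c(m)}{\sqrt c},
\]
where $|\epsilon_c|\le1$ and $\alpha_q(r)$ is $q^{-1/2}S(1,r;q)$ times a function of $q$. By Weil's bound we may assume $|\alpha_q(r)|\le1$ and $|\alpha_q(0)|\le q^{-1/2}$.

Formula \eqref{kappa} with $n\in\{0,1\}$ and the additive large sieve \cite[Section 7.3]{IK} give $\sum_{m\asymp K^2}|\beta(m)|^2\ll K^2+C_1^2\ll X^\e K^2$. Each $m$ arises from $O(X^\e L)$ pairs in $\mathcal D$. By Cauchy's inequality,
\begin{equation}\label{cauchy}
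|F_1|^2\ll X^\e\frac{TQ}{Q_1^2}\sum_{(k,r)\in\mathcal D}\Big|\sum_{q\asymp Q_1}\alpha_q(r)e\Big(\frac{xv}q\Big)\Big|^2+1.
\end{equation}
We must bound this by $X^{2+\e}/Q$. From now on we suppress factors $X^\e$, and we note that $X^2/Q\ge X^{3/2}\ge XQ\ge XT$.

If $K\le X^{1/4}$, the trivial bound for \eqref{cauchy} is $Q^2K^2\le X^{3/2}$. So let $K>X^{1/4}$. Then $k\asymp K$ and $r\ll KQ_1/T=o(K^2)$ on $\mathcal D$. The terms with $r=0$ contribute $\ll TQK/Q_1\ll XT$.

Let $\Sigma$ be the part of the sum in \eqref{cauchy} with $N\le|r|<2N$, where $1\le N\ll KQ_1/T$. Put
\[
R=\frac{xN}{KQ_1}\ll\frac XT,\qquad g=\Big\lceil\frac NR\Big\rceil\ll1,\qquad Q_2=\frac{gx}K\ge Q_1,\qquad y=\Big(\frac{Kv}N,\frac rN\Big).
\]
Both coordinates of $y$ are of size $\asymp1$. Since $k=v+r/v$, we have $k=KB(y)$ with $\eta=N/K^2$. In particular the values of $y_1$ for fixed $r$ are $\gg1/K$ apart. The phase is $xv/q=R(Q_1/q)y_1$.

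{\bf Suppose that $R<K+Q_2$.} The double large sieve \cite{BI}, applied for each $r$, gives
\[
\Sigma\ll NQ_1R\Big(1+\frac KR\Big)\Big(1+\frac{Q_1}R\Big)\ll NQ_1\Big(K+Q_2+\frac{KQ_1}R\Big).
\]
(For $R<1$ this is trivial.) The contribution to \eqref{cauchy} is
\[
\ll QK(K+Q_2)+TQK\ll X^2/Q+XQ+XT.
\]

{\bf Suppose that $R\ge K+Q_2$.} Restrict $r$ to one class modulo $g$. The points $y$ then form a set $\cY$ with mutual distances $\gg1/R$. Let $M=\lceil R/N\rceil$. Since $\alpha_q$ has period $q$, on this class we can write
\[
\alpha_q(r)=\sum_{a=1}^{Mq}\gamma_{a,q}\,e\Big(\frac{ar}{gq}\Big),\qquad\sum_a|\gamma_{a,q}|^2\le\frac1M\le\frac NR,
\]
by averaging $M$ copies of its finite Fourier expansion. The points
\[
p=\Big(\frac{Q_1}q,\frac{aQ_1}{qQ_2}\Big)
\]
form a set $\cX$ with $p_1\asymp1$, $0<p_2\le2$ and mutual distances $\gg1/R$. They satisfy
\[
Q_1A_1(p)=q,\qquad Q_2A_2(p)=a,\qquad Rp\cdot y=\frac{xv}q+\frac{ar}{gq}.
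\]
Proposition \ref{sieve} gives $\Sigma\ll NQ_1R\,Z(K,Q_2,R)$. The contribution to \eqref{cauchy} is therefore
\[
\ll QKR\,Z(K,X/K,R).
\]
As $J-1\ge j$, this is non-decreasing in both $K$ and $R$. It is thus $\ll X^2T^{-1}Z(X/Q,Q,X/T)$. By \eqref{conditions}, each of the three terms of $Z(X/Q,Q,X/T)$ is at most $1/L$. This proves \eqref{goal}, and with it Theorems \ref{short} and \ref{main}.
\end{proof}

\section{Mean square results for averages of $\zL_{n^2-4}(1/2+it)$}\label{sec:mean}
\begin{proof}[Proof of Theorem \ref{meansquare}]
We use the notation of Section \ref{sec:asymptotics}. Let $\xi_0$ run over an interval $\mathcal I$ of bounded length on which $X\asymp Y$, and take $R=Y$. Then the error term in \eqref{unsmooth} is $O(Y^{1/2+\e})$. Gallagher's lemma \cite[Lemma 1]{Ga} gives
\[
\int_{\mathcal I}\Big|\int_\R e^{-ir\xi_0}\,d\mu(r)\Big|^2d\xi_0\ll\sum_{k\in\Z}|\mu|([k,k+1])^2
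\]
for every finite complex measure $\mu$. With $\mu=f_Y\nu$, Lemma \ref{spectral} yields
\[
\int_{\mathcal I}|E_t(X)-E_t(X')|^2d\xi_0\ll Y^{1+\e}\Big(1+\sum_{k\in\Z}\frac{|\nu|([k,k+1])^2}{(1+|k|)^2(1+|k|/Y)^4}\Big)\ll Y^{1+\e}.
\]
Apply this to $\mathcal I,\mathcal I-1,\mathcal I-2,\dots$ until $X\le Y^{1/3}$, where $E_t(X)\ll Y^{1/2+\e}$ by \eqref{subconvex}. Minkowski's inequality gives $\int_{\mathcal I}|E_t(X)|^2d\xi_0\ll Y^{1+\e}$. Since $dX\asymp Y\,d\xi_0$, this is the first assertion. The second follows from Chebyshev's inequality.
\end{proof}

\end{document}
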